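\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Ok}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[On the variation of Iwasawa invariants]{On the variation of Iwasawa invariants in $\Z_p^l$-extensions of number fields}
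\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Baba\u{\i}cev and Monsky, the $\mu$-invariant is constant on the $\Z_p$-subextensions of a $\Z_p^l$-extension of a number field, away from finitely many proper linear subspaces. For odd $p$ we prove a converse: every finite union of linear subspaces of $\PP^{l-1}(\Q_p)$ occurs as the exact set on which $\mu$ is positive, with prescribed generic values. We also attach to each $\Z_p^l$-voltage cover of a bouquet a $\Z_p^l$-extension of a number field whose $p$-class groups, at every finite level, can be read off from the derived graphs. The number field does not depend on the voltage assignment. In all these towers the $\lambda$- and $l_0$-invariants vanish.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a number field, let $L_\infty/L$ be a $\Z_p$-extension, and write $h_n$ for the class number of its $n$-th layer. Iwasawa \cite{iwasawa} showed that
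\[ v_p(h_n) = \mu p^n + \lambda n + \nu \]
for large $n$. For a $\Z_p^l$-extension $\LL/L$, Cuoco and Monsky \cite{cuoco-monsky} obtained the estimate
\[ v_p(h_n) = \bigl(m_0 p^n + l_0 n + O(1)\bigr)\, p^{(l-1)n}. \]
The $\Z_p$-extensions of $L$ inside $\LL$ form a projective space $\PP^{l-1}(\Q_p)$, and Greenberg \cite{greenberg} asked how $\mu$ and $\lambda$ vary on it. Baba\u{\i}cev \cite{babaicev1, babaicev2} and Monsky \cite{monsky} proved that $\mu$ is bounded, and that $\mu = m_0$ outside a finite union of proper linear subspaces. Further local results are due to Kleine \cite{kleine}. These theorems do not say which exceptional sets actually occur. It is also not known whether $\lambda$ can be unbounded, or whether $l_0$ can be positive when $l \ge 2$.

The first examples with $\mu > 0$ were found by Iwasawa \cite{iwasawa_mu}. He started from a $\Z_p$-extension in which many primes split completely, and composed it with a cyclic extension of degree $p$ ramified at these primes. The same idea gives large invariants in $\Z_p^2$-extensions (Cuoco \cite{cuoco}) and in certain non-abelian towers (Hajir and Maire \cite{hajir-maire}). For $l = 1$, Ozaki \cite{ozaki} refined it and realised each value of $\mu$ exactly, together with $\lambda = 0$.

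Kleine and M\"uller \cite{kleine-mueller} studied the corresponding questions for Jacobians in $\Z_p^l$-voltage covers of graphs. There the Iwasawa module is given by an explicit matrix. They show that if a $\Z_p^2$-cover has one $\Z_p$-subcover with $\mu = 0$ and another with $\mu > 0$, then $\lambda$ is unbounded and $l_0 > 0$ (see \cite[Theorem~9.1]{kleine-mueller}).

In this paper we return to number fields, and we determine the possible exceptional sets. Throughout, $p$ is an odd prime. We call $\LL/L$ \emph{simply ramified} if one prime of $L$ is totally ramified in $\LL$ and all the others are unramified.

\begin{thm*}[Theorems~\ref{thm:locus} and \ref{thm:l=2}]
Let $l \ge 2$.
\begin{enumerate}
\item A subset $Z \subseteq \PP^{l-1}(\Q_p)$ is the set $\{\mu > 0\}$ for some simply ramified $\Z_p^l$-extension of a number field if and only if $Z$ is a finite union of linear subspaces. The generic value of $\mu$ on each maximal subspace of $Z$ can be any positive integer.
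\item A function $\PP^1(\Q_p) \longrightarrow \Z_{\ge 0}$ is the function $\mu$ of some simply ramified $\Z_p^2$-extension of a number field if and only if it equals its minimum outside a finite set.
\end{enumerate}
In both cases the extension can be chosen such that $l_0 = 0$, and such that $\lambda = 0$ for every $\Z_p$-subextension.
\end{thm*}

The proof rests on a family of towers whose class groups can be computed at all levels. The most explicit case is naturally stated in terms of graphs. Let $X$ be the bouquet with $s$ loops, and assign voltages $\sigma_1, \ldots, \sigma_s \in \Z_p^l$ to the loops. For a finite quotient $G$ of $\Z_p^l$, the edges of the derived graph $X_G$ above a given loop form disjoint cycles. Let $N(X_G)$ be the $\Z_p$-module generated by all these cycles, subject to one relation for each vertex: the $s$ cycles through it sum to zero.

\begin{thm*}[Theorem~\ref{thm:graphs}]
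Let $l, s, e \ge 1$. There exists a number field $L$ with the following property. For every voltage assignment $(\sigma_1, \ldots, \sigma_s) \in (\Z_p^l)^s$ there is a $\Z_p^l$-extension of $L$ in which the $p$-class group of each finite subextension, with Galois group $G$, is isomorphic to $N(X_G)/p^e$ as a $G$-module.
\end{thm*}

Our starting point is the construction of Iwasawa and Ozaki, and like Ozaki we control the class groups by choosing the ramified primes with the Chebotarev density theorem. That theorem prescribes Frobenius elements only to finite precision, whereas the subspaces and voltages above involve arbitrary $p$-adic numbers. We therefore work in an anticyclotomic extension of much larger rank, make the Frobenius elements part of a basis, and then pass to a quotient. The larger base field has more units, and these impose unwanted relations on the class groups. We cancel the surplus relations exactly, by means of additional ramified primes which split completely in the tower.

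We do not settle whether $\lambda$ can be unbounded, or whether $l_0$ can be positive, over a number field. Our results do show that the criterion which answers both questions for graphs is false for number fields (Corollary~\ref{cor:l0}).

The paper is organised as follows. Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:units} we introduce the base tower and determine its units as a Galois module. Section~\ref{sec:classgroups} computes the class groups after a cyclic base change, and in Section~\ref{sec:realisation} we choose the ramified primes. The results on $\mu$ are proved in Section~\ref{sec:mu}. The last two sections contain examples and the consequences for $l_0$.

\section{Notation and definitions} \label{sec:notation}

\subsection{Iwasawa modules}
For a number field $F$ we write $A(F)$ for the $p$-primary part of its class group. Let $\LL/L$ be a $\Z_p^l$-extension with Galois group $\Gamma$. We put
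\[ A(\LL) = \varprojlim_F A(F), \]
where $F$ runs over the finite subextensions and the transition maps are the norms. This is a finitely generated torsion module over $\Z_p[[\Gamma]]$ (see \cite{greenberg}). Write its characteristic power series as $p^{m_0} g$ with $p \nmid g$. Then $l_0$ is the number of prime factors of $g \bmod p$, counted with multiplicity, which are associated to $\sigma - 1$ for some $\sigma \in \Gamma \setminus \Gamma^p$. For $l = 1$ these two invariants are $\mu$ and $\lambda$.

If $A(\LL)$ is annihilated by a power of $p$, then $l_0 = 0$. If it is annihilated by $p$, then $m_0$ is its rank over $\F_p[[\Gamma]]$.

A surjection $\psi \colon \Gamma \longrightarrow \Z_p$ cuts out a $\Z_p$-extension $L_\psi$ of $L$, whose invariants we denote by $\mu(\psi)$, $\lambda(\psi)$ and $\nu(\psi)$. This identifies the set of $\Z_p$-subextensions with the projective space of $\Hom(\Gamma, \Q_p)$. An isomorphism $\Gamma \cong \Z_p^l$ will always be part of the data, so that this space is $\PP^{l-1}(\Q_p)$. Its linear subspaces of dimension $j-1$ correspond to the $\Z_p^j$-subextensions of $\LL/L$.

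The notion of a simply ramified extension applies equally to finite abelian $p$-extensions. The following lemma is well known.

\begin{lemma} \label{lemma:control}
Let $F'/F$ be a simply ramified finite abelian $p$-extension of number fields with group $G$. Then the norm induces an isomorphism $A(F')_G \cong A(F)$. In particular, $A(F') = 0$ if $A(F) = 0$.
\end{lemma}
\begin{proof}
Let $H$ be the $p$-Hilbert class field of $F'$, and let $I \subseteq \Gal(H/F)$ be an inertia group above the ramified prime. Then $I$ maps isomorphically onto $G$. Hence $\Gal(H/F) = A(F') \rtimes I$, and its abelianisation is $A(F')_G \times I$. Every non-trivial inertia group is conjugate to $I$, so the maximal unramified abelian quotient is $A(F')_G$. Since $H$ contains the $p$-Hilbert class field of $F$, this proves the first assertion. The second follows from Nakayama's Lemma.
\end{proof}

Passing to the limit, we see that if $\LL/L$ is simply ramified, then
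\begin{equation} \label{eq:control}
A(\LL') \cong A(\LL)_{\Gal(\LL/\LL')}
\end{equation}
for every intermediate field $\LL'$, finite or not.

\subsection{Graphs}
Let $X$ be the graph with one vertex and $s$ loops. A voltage assignment with values in $\Gamma$ is a tuple $(\sigma_1, \ldots, \sigma_s) \in \Gamma^s$. For a finite quotient $G$ of $\Gamma$, the derived graph $X_G$ has vertex set $G$, and it has an edge from $g$ to $g\sigma_i$ for each $g$ and each $i$. We do not require $X_G$ to be connected. The edges above the $i$-th loop form disjoint cycles, indexed by $G/\langle \sigma_i \rangle$.

\begin{defn}
We put
\[ N(X_G) = \coker\Bigl( \Z_p[G] \longrightarrow \bigoplus_{i=1}^s \Z_p[G/\langle \sigma_i \rangle] \Bigr), \]
where each component of the map is the natural projection.
\end{defn}

\section{The units in an anticyclotomic tower} \label{sec:units}

Let $k = \Q(\sqrt{-1})$ if $p \equiv 3 \pmod 4$, and let $k = \Q(\sqrt{-p})$ if $p \equiv 1 \pmod 4$. Then $2$ ramifies in $k$, and $p$ does not split. The class number $h_k$ is prime to $p$. Indeed, in the second case Dirichlet's formula gives
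\[ h_k = \frac12 \sum_{0 < a < 2p} \Bigl(\frac{-4p}{a}\Bigr) \le \frac{p-1}{2}. \]

Let $r$ be a power of $p$, let $K^+$ be the layer of degree $r$ in the cyclotomic $\Z_p$-extension of $\Q$, and put $K = kK^+$. This is a CM field of degree $2r$ which does not contain the $p$-th roots of unity. It has a single prime $\p$ above $p$, and $K/k$ is simply ramified. Hence $A(K) = 0$ by Lemma~\ref{lemma:control}.

By class field theory, the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $p$ is the group of principal units of $K_\p$ modulo the image of $\Ok_K^\times \otimes \Z_p$. Complex conjugation acts trivially on $\Ok_K^\times \otimes \Z_p$, so the minus part of this Galois group has $\Z_p$-rank $2r - r = r$. Its maximal torsion-free quotient defines the \emph{anticyclotomic} $\Z_p^r$-extension $\K/K$. We write $\Gamma_0 = \Gal(\K/K)$.

From now on $F$ denotes a finite subextension of $\K/K$, and $G = \Gal(F/K)$.

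\begin{lemma} \label{lemma:base}
The extension $\K/K$ is simply ramified, and $A(F) = 0$ for every $F$. Each prime $\q \nmid p$ of $K$ which is inert over $K^+$ splits completely in $\K$.
\end{lemma}
\begin{proof}
Only $\p$ can ramify, and its inertia field is $K$ because $A(K) = 0$. Lemma~\ref{lemma:control} then gives $A(F) = 0$. Complex conjugation fixes $\q$, and therefore it fixes the Frobenius element of $\q$ in $\Gamma_0$. Since it acts on $\Gamma_0$ by inversion, this element is trivial.
\end{proof}

Put $U(F) = \Ok_F[1/p]^\times \otimes \Z_p$, and let $U(\K)$ be the inverse limit of these groups under the norm maps.

\begin{lemma} \label{lemma:units}
The $\Z_p[[\Gamma_0]]$-module $U(\K)$ is free of rank $r$. For every $F$, the projection induces an isomorphism $U(\K)_{\Gal(\K/F)} \cong U(F)$.
\end{lemma}
\begin{proof}
The field $F$ is totally complex and has one prime above $p$. Being a $p$-extension of $K$, it contains no primitive $p$-th root of unity. Hence $U(F)$ is a free $\Z_p$-module of rank $r|G|$.

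By Hilbert's Theorem 90, $H^1(G, \Ok_F[1/p]^\times)$ is the group of $G$-invariant principal fractional ideals of $\Ok_F[1/p]$, modulo those generated by elements of $K$. As $F/K$ is unramified outside $p$, this group embeds in the class group of $\Ok_K[1/p]$, whose order is prime to $p$. It is therefore trivial.

It follows that $(U(F)/p)^G = U(K)/p$ has dimension $r$. This space is the socle of the $\F_p[G]$-module $U(F)/p$, so $U(F)/p$ embeds in $\F_p[G]^r$. The embedding is an isomorphism, since the dimensions agree. By Nakayama's Lemma there is a surjection $\Z_p[G]^r \longrightarrow U(F)$, and it is bijective because the ranks agree.

Let $F \subseteq F'$ and $G' = \Gal(F'/F)$. Since $U(F')$ is free over $\Z_p[G']$, the norm induces an isomorphism $U(F')_{G'} \cong U(F')^{G'} = U(F)$. A basis of $U(K)$ can thus be lifted to $U(\K)$, and any such lift projects to a $\Z_p[G]$-basis of each $U(F)$.
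\end{proof}

\section{Computation of the class groups} \label{sec:classgroups}

Fix $e \ge 1$, and put $q = p^e$ and $R = \Z/q\Z$. An \emph{admissible prime} is a prime $\q$ of $K$ with $N\q \equiv 1 \pmod q$, together with an isomorphism from the group of $q$-th roots of unity in $\Ok_K/\q$ onto $R$. For a prime $w$ of $F$ above $\q$ and an element $x \in F^\times$ prime to $w$, we let $\chi_w(x) \in R$ be the image of
\[ x^{(Nw-1)/q} \bmod w \]
under this isomorphism. Then $\chi_w$ identifies $(\Ok_F/w)^\times \otimes R$ with $R$. For $g \in G$ and $F \subseteq F'$ we have
\[ \chi_{gw}(gx) = \chi_w(x), \qquad \chi_w(N_{F'/F}\, y) = \sum_{w' \mid w} \chi_{w'}(y). \]

The choice of a prime of $\K$ above $\q$ identifies the primes of $F$ above $\q$ with $G/G_\q$, where $G_\q$ is the decomposition group. For a finite set $S$ of admissible primes, the symbols $\chi_w$ therefore define $G$-homomorphisms
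\[ \chi_S \colon U(F) \longrightarrow \bigoplus_{\q \in S} R[G/G_\q]. \]
As $F$ varies, the norms on the left correspond to the natural projections on the right.

Let $H_F$ be the maximal abelian extension of $F$ of exponent dividing $q$ which is unramified outside $S$. Since $A(F) = 0$, class field theory gives
\begin{equation} \label{eq:ray}
\Gal(H_F/F) \cong \Bigl( \bigoplus_{\q \in S} R[G/G_\q] \Bigr) \Big/ \chi_S(\Ok_F^\times).
\end{equation}
Here the Artin symbol of a principal ideal $(x)$ prime to $S$ is the class of the vector $(\chi_w(x))_w$. The inertia group at $w$ is generated by the $w$-th standard basis vector.

For the rest of this section we assume that we are given a cyclic extension $L/K$ of degree $q$ such that
\begin{equation} \label{eq:L}
\begin{gathered}
\text{$L/K$ is totally ramified at each prime in $S$ and unramified elsewhere,} \\
\text{and $\p$ is inert in $L$.}
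\end{gathered}
\end{equation}
Put $\Delta = \Gal(L/K)$. Comparing the ramification at $\p$, we see that $\Gal(L\K/K) = \Delta \times \Gamma_0$ and that $L\K/L$ is simply ramified. The extension $LF/F$ is totally ramified at the primes above $S$, and the prime above $p$ is inert in it.

\begin{prop} \label{prop:genus}
There are isomorphisms of $G$-modules
\[ A(LF)_\Delta \cong \coker\Bigl( \chi_S \colon U(F) \longrightarrow \bigoplus_{\q \in S} R[G/G_\q] \Bigr), \]
compatible with the norm maps.
\end{prop}
\begin{proof}
Since $\Delta$ is cyclic, we have $A(LF)_\Delta = \Gal(H/LF)$, where $H$ is the maximal unramified $p$-extension of $LF$ which is abelian over $F$. We claim that $H = H_F$. As $A(F) = 0$, the group $\Gal(H/F)$ is generated by its inertia subgroups. These have order $q$ above $S$ and are trivial elsewhere, so $H \subseteq H_F$. Conversely, the inertia groups in $\Gal(H_F/F)$ have order at most $q$ by \eqref{eq:ray}. They therefore inject into $\Delta$, and $H_F/LF$ is unramified.

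Let $\varphi \in \Gal(H_F/F)$ be the Frobenius element of the unique prime above $p$. It is fixed by $G$, its order divides $q$, and it maps to a generator of $\Delta$. Hence
\[ \Gal(H_F/LF) \longrightarrow \Gal(H_F/F)/\langle \varphi \rangle \]
is an isomorphism of $G$-modules. The prime above $p$ has order prime to $p$ in the class group of $F$, so $\langle \varphi \rangle$ is the image of $U(F)$ under \eqref{eq:ray}. This gives the isomorphism. It is compatible with norms by the functoriality of the Artin map.
\end{proof}

To obtain the whole class group we need $\Delta$ to act trivially. This can be ensured by a condition on $L$ alone.

\begin{prop} \label{prop:trivial}
Let $S_0 \subseteq S$ consist of primes which split completely in $\K$. Suppose that the classes of the primes of $L$ above $S_0$ generate $A(L)_\Delta$. Then $\Delta$ acts trivially on $A(LF)$ for every $F$.
\end{prop}
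\begin{proof}
Let $B \subseteq A(LF)$ be generated by the $p$-parts of the classes of the primes above $S_0$. This is a $\Z_p[\Delta \times G]$-submodule. These primes are totally ramified over $F$, so $\Delta$ acts trivially on $B$. They have residue degree one over $L$, so their norms are the primes of $L$ above $S_0$. By Lemma~\ref{lemma:control} and the hypothesis, $B$ maps onto
\[ A(LF)_{\Delta \times G} \cong A(L)_\Delta. \]
Since $\Z_p[\Delta \times G]$ is a local ring, Nakayama's Lemma gives $B = A(LF)$.
\end{proof}

\section{A realisation theorem} \label{sec:realisation}

We first record which residue symbols can be prescribed. Put $V = U(K)/q$. This is a free $R$-module of rank $r$, and it is a submodule of $K^\times/K^{\times q}$.

\begin{lemma} \label{lemma:chebotarev}
The following statements hold.
\begin{enumerate}
\item[(a)] For each $f \in \Hom(V, R)$ there are infinitely many admissible primes $\q$ which are inert over $K^+$ and satisfy $\chi_\q = f$ on $V$.
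\item[(b)] Let $W \subseteq K^\times/K^{\times q}$ be a finite subgroup, $f \in \Hom(W,R)$ and $\bar\gamma \in \Gamma_0/\Gamma_0^p$. There are infinitely many admissible primes $\rr$ such that $\chi_\rr = f$ on $W$ and such that the Frobenius element of $\rr$ in $\Gamma_0$ reduces to $\bar\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a primitive $q$-th root of unity $\zeta$. Let $E$ be $K$ or $K^+$, let $W$ be a finite subgroup of $E^\times/E^{\times q}$, and put $E_W = E(\zeta, W^{1/q})$. The subgroup $\Gal(E(\zeta)/E)$ of $R^\times$ contains an element $a$ with $a - 1 \in R^\times$, because $E$ contains no primitive $p$-th root of unity. This has two consequences. First, $H^1(E(\zeta)/E, \langle \zeta \rangle) = 0$, so Kummer theory gives
\[ \Gal(E_W/E(\zeta)) \cong \Hom(W, \langle \zeta \rangle). \]
Second, conjugation by a lift of $a$ acts on this group as multiplication by $a$, so $E(\zeta)$ is the maximal abelian subextension of $E_W/E$.

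For $f \in \Hom(W,R)$, let $g_f \in \Gal(E_W/E(\zeta))$ correspond to $x \mapsto \zeta^{f(x)}$. Consider a prime of $E_W$ whose Frobenius element over $E$ is $g_f$, and which is prime to $p$ and to fixed representatives of $W$. The prime of $E$ below it has norm $n \equiv 1 \pmod q$, and $x^{(n-1)/q} \equiv \zeta^{f(x)}$ for $x \in W$. We use the reduction of $\zeta$ to identify the $q$-th roots of unity in the residue field with $R$.

For (b), take $E = K$, and let $K_1$ be the fixed field of $\Gamma_0^p$. The field $K_1 \cap K_W$ lies in $K(\zeta)$, which is abelian over $K^+$. Complex conjugation therefore acts on $\Gal(K_1 \cap K_W/K)$ both trivially and by inversion, so $K_1 \cap K_W = K$. Now apply the Chebotarev density theorem to $(g_f, \bar\gamma) \in \Gal(K_W K_1/K)$.

For (a), take $E = K^+$. If $x \in \Ok_K[1/p]^\times$, then $x/\bar x$ is a unit of absolute value one in every embedding. It is thus a root of unity, of order prime to $p$. Since $x^2 = (x \bar x)(x/\bar x)$, we may identify $V$ with $W = \Ok_{K^+}[1/p]^\times \otimes R$. The field $K$ is ramified at $2$, so it is not contained in $K^+(\zeta)$, and hence $K \cap E_W = K^+$. By the Chebotarev density theorem, infinitely many primes of $K^+$ are inert in $K$ and lie below a prime of $E_W$ with Frobenius element $g_{f/2}$. If such a prime has norm $n$, then the prime $\q$ of $K$ above it has norm $n^2$, and
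\[ x^{(n^2-1)/q} \equiv \zeta^{(n+1) f(x)/2} = \zeta^{f(x)} \]
for all $x \in W$.
\end{proof}

\begin{thm} \label{thm:realisation}
Let $l, s, e \ge 1$ and $t \ge 0$. Put $R = \Z/p^e\Z$ and $\Gamma = \Z_p^l$, and let $M = (m_{ij}) \in \Mat_{s,t}(R)$. There exists a number field $L$ with the following property.

For every $(\sigma_1, \ldots, \sigma_s) \in \Gamma^s$ there are a simply ramified extension $\LL/L$ with Galois group $\Gamma$ and a matrix $\widetilde M \in \Mat_{s,t}(R[[\Gamma]])$ with augmentation $M$ such that
\[ A(\LL) \cong \coker\Bigl( \widetilde M \colon R[[\Gamma]]^t \longrightarrow \bigoplus_{i=1}^s R[[\Gamma]]/(\sigma_i - 1) \Bigr). \]
\end{thm}
\begin{proof}
Choose a power $r \ge s + t + l$ of $p$, and let $K$ and $\K$ be as in Section~\ref{sec:units}. Let $h$ be the class number of $K$; it is a unit in $R$.

\emph{The ramified primes.} The valuation at $\p$ defines a surjection $\ord_\p \colon V \longrightarrow R$. The group $\mathrm{GL}_r(R)$ acts transitively on the vectors which have a unit coordinate, and $r > t$. We may therefore choose a basis $u_1, \ldots, u_r$ of $V$ such that
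\begin{equation} \label{eq:basis}
\ord_\p(u_j) = \sum_{i=1}^s m_{ij} \quad (j \le t), \qquad \ord_\p(u_j) = 1 \quad (j > t).
\end{equation}
By Lemma~\ref{lemma:chebotarev}(a) there are distinct admissible primes $\q_1, \ldots, \q_{r-t}$, inert over $K^+$, such that
\[ \chi_{\q_i}(u_j) = \delta_{t+i,\,j} \qquad (1 \le j \le r). \]
They split completely in $\K$ by Lemma~\ref{lemma:base}.

Write $\q_j^h = (a_j)$ for $1 \le j \le s$. Looking at valuations, we see that the elements $u_1, \ldots, u_r, a_1, \ldots, a_s$ form a basis of a free $R$-submodule of $K^\times/K^{\times q}$. By Lemma~\ref{lemma:chebotarev}(b) there are further distinct admissible primes $\rr_1, \ldots, \rr_s$ such that
\[ \chi_{\rr_i}(u_j) = m_{ij} \quad (j \le t), \qquad \chi_{\rr_i}(u_j) = 0 \quad (j > t), \qquad \chi_{\rr_i}(a_j) = \delta_{ij}, \]
and whose Frobenius elements $\gamma_1, \ldots, \gamma_s \in \Gamma_0$ are linearly independent modulo $\Gamma_0^p$. Put
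\[ S_0 = \{\q_1, \ldots, \q_{r-t}\}, \qquad S = S_0 \cup \{\rr_1, \ldots, \rr_s\}. \]

\emph{The field $L$.} By \eqref{eq:basis} we have $\sum_{\q \in S} \chi_\q = \ord_\p$ on $V$. The sum of the coordinates on $R^S$ thus vanishes on $\chi_S(\Ok_K^\times)$. By \eqref{eq:ray} it defines a surjection $\Gal(H_K/K) \longrightarrow R$. Let $L$ be the fixed field of its kernel. The inertia group of each prime in $S$ maps onto $R$. The Artin symbol of the principal ideal $\p^h$ maps to the unit $h$. Hence $L$ satisfies \eqref{eq:L}.

\emph{The action of $\Delta$.} Let $H'$ be the decomposition field of $\p$ in $H_K/K$. By the proof of Proposition~\ref{prop:genus}, restriction to $H'$ gives
\[ A(L)_\Delta \cong \Gal(H'/K) \cong R^S/\chi_S(V). \]
The vector $\chi_S(u_{t+i})$ is the standard basis vector at $\q_i$. Therefore $H'/K$ is unramified at $S_0$, and its Galois group is generated by the standard basis vectors at $\rr_1, \ldots, \rr_s$.

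Let $j \le s$. The prime of $L$ above $\q_j$ has residue degree one over $K$, so its class corresponds to the Frobenius element of $\q_j$ in $\Gal(H'/K)$. The $h$-th power of this element is the Artin symbol of $(a_j)$. We may compute it with the modulus $\rr_1 \cdots \rr_s$, and we obtain the class of $(\chi_{\rr_i}(a_j))_i$, which is the standard basis vector at $\rr_j$. The hypothesis of Proposition~\ref{prop:trivial} is thus satisfied, and $A(LF) = A(LF)_\Delta$ for every $F$.

\emph{The Iwasawa module.} Put $\Omega = R[[\Gamma_0]]$. Taking the inverse limit in Proposition~\ref{prop:genus}, we find
\[ A(L\K) \cong \coker\Bigl( U(\K)/q \longrightarrow \Omega^{r-t} \oplus \bigoplus_{i=1}^s \Omega/(\gamma_i - 1) \Bigr). \]
By Lemma~\ref{lemma:units}, the source is free of rank $r$ over the local ring $\Omega$, and its module of coinvariants is $V$.

On coinvariants, the component $U(\K)/q \longrightarrow \Omega^{r-t}$ is the projection of $V$ onto its last $r - t$ coordinates. This component is therefore split surjective. Its kernel is free, and it has a basis lifting $u_1, \ldots, u_t$. Restricting to this kernel, we obtain
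\[ A(L\K) \cong \coker\Bigl( \Omega^t \longrightarrow \bigoplus_{i=1}^s \Omega/(\gamma_i - 1) \Bigr), \]
where the map is given by a matrix with augmentation $(\chi_{\rr_i}(u_j))_{i \le s,\, j \le t} = M$.

\emph{The quotient.} So far we have not used the $\sigma_i$. Extend $\gamma_1, \ldots, \gamma_s$ to a basis $\gamma_1, \ldots, \gamma_r$ of $\Gamma_0$. Define a surjection $\Gamma_0 \longrightarrow \Gamma$ by sending $\gamma_i$ to $\sigma_i$ for $i \le s$, the next $l$ basis elements to a basis of $\Gamma$, and the others to the identity. Let $\LL \subseteq L\K$ be the fixed field of its kernel. The theorem now follows from \eqref{eq:control}, because taking coinvariants is right exact.
\end{proof}

In general the theorem determines $\widetilde M$ only modulo the augmentation ideal. For $t = 0$ there is no matrix at all. For $t = 1$ the ambiguity can be removed, and this gives the result on graphs.

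\begin{thm} \label{thm:graphs}
Let $l, s, e \ge 1$. There exists a number field $L$ such that for every $(\sigma_1, \ldots, \sigma_s) \in (\Z_p^l)^s$ there is a simply ramified $\Z_p^l$-extension $\LL/L$ with
\[ A(L') \cong N(X_G)/p^e, \qquad G = \Gal(L'/L), \]
for all finite subextensions $L'$ of $\LL/L$. The isomorphisms are $G$-equivariant, and they carry the norm maps to the natural projections.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:realisation} with $t = 1$ and with all entries of $M$ equal to $1$. The entries of $\widetilde M$ are then units of $R[[\Gamma]]$. After multiplying the $i$-th summand of the target by the inverse of the $i$-th entry, we may assume that they all equal $1$. Now use \eqref{eq:control}.
\end{proof}

\section{The variation of the $\mu$-invariant} \label{sec:mu}

In this section we apply Theorem~\ref{thm:realisation} with $e = 1$. For a surjection $\psi \colon \Gamma \longrightarrow \Z_p$ we put
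\[ I(\psi) = \{ i \mid \psi(\sigma_i) = 0 \}. \]
For a set $I$ of indices, $M_I$ denotes the matrix formed by the corresponding rows of $M$.

\begin{lemma} \label{lemma:mu}
Let $\LL/L$ be as in Theorem~\ref{thm:realisation}, with $e = 1$. Then $l_0 = 0$. For every $\psi$ we have $\lambda(\psi) = 0$ and
\[ |I(\psi)| - t \;\le\; \mu(\psi) \;\le\; |I(\psi)| - \rank M_{I(\psi)}. \]
\end{lemma}
\begin{proof}
By \eqref{eq:control},
\[ A(L_\psi) \cong \coker\Bigl( \psi(\widetilde M) \colon \F_p[[T]]^t \longrightarrow \bigoplus_{i=1}^s \F_p[[T]] \big/ \bigl((1+T)^{\psi(\sigma_i)} - 1\bigr) \Bigr). \]
This module and $A(\LL)$ are annihilated by $p$, so $\lambda(\psi) = l_0 = 0$. The $i$-th summand is free of rank one if $i \in I(\psi)$, and it is finite otherwise. Hence $\mu(\psi)$ equals $|I(\psi)|$ minus the rank of $\psi(\widetilde M)_{I(\psi)}$ over $\F_p((T))$. This rank is at most $t$. It is at least the rank of the reduction modulo $T$, which is $M_{I(\psi)}$.
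\end{proof}

We will need matrices in which all small sets of rows are independent.

\begin{lemma} \label{lemma:matrix}
Let $b, c$ and $m_1, \ldots, m_b$ be positive integers. For each sufficiently large $t$ there is a matrix over $\F_p$ with $t$ columns, whose rows are divided into blocks of sizes $t + m_1, \ldots, t + m_b$, such that each block has rank $t$ and every set of at most $c$ rows is linearly independent.
\end{lemma}
\begin{proof}
This is the greedy argument of Gilbert and Varshamov. Let $s = bt + \sum_j m_j$, and choose the $s$ rows one at a time. Each new row must avoid the linear combinations of fewer than $c$ earlier rows, which excludes at most $(ps)^c$ vectors. If it is among the first $t$ rows of its block, then it must also avoid the span of the earlier rows of that block, which excludes at most $p^{t-1}$ vectors. For large $t$ we have $(ps)^c + p^{t-1} < p^t$, so a choice is always possible.
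\end{proof}

For the necessity statements, and only for these, we use the theorem of Baba\u{\i}cev and Monsky in the following form (see \cite{monsky}): \emph{for any $\Z_p^l$-extension of a number field, $\mu(\psi) = m_0$ for all $\psi$ outside a finite union of proper linear subspaces.}

If the extension is simply ramified, then moreover
\begin{equation} \label{eq:lower}
\mu(\psi) \ge m_0 \quad \text{for all } \psi.
\end{equation}
Indeed, the Fitting ideal of $A(\LL)$ is contained in $(p^{m_0})$. By \eqref{eq:control}, so is the Fitting ideal of $A(L_\psi)$. The characteristic ideal of $A(L_\psi)$ is the smallest principal ideal containing the latter, and \eqref{eq:lower} follows.

\begin{thm} \label{thm:locus}
Let $l \ge 2$.
\begin{enumerate}
\item[(a)] For each simply ramified $\Z_p^l$-extension of a number field, the set $\{\mu > 0\}$ is a finite union of linear subspaces of $\PP^{l-1}(\Q_p)$.
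\item[(b)] Let $Z_1, \ldots, Z_b$ be linear subspaces of $\PP^{l-1}(\Q_p)$, none of which is contained in another, and let $m_1, \ldots, m_b$ be positive integers. There exists a simply ramified $\Z_p^l$-extension of a number field such that
\[ \{\mu > 0\} = Z_1 \cup \cdots \cup Z_b \]
and such that $\mu \ge m_j$ on $Z_j$, with equality outside finitely many proper linear subspaces of $Z_j$. It satisfies $l_0 = 0$, and $\lambda(\psi) = 0$ for all $\psi$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove (a) by induction on $l$, the case $l = 1$ being trivial. If $m_0 > 0$, then $\mu$ is positive everywhere by \eqref{eq:lower}. If $m_0 = 0$, then $\{\mu > 0\}$ is contained in finitely many proper linear subspaces. Each of these is the set of $\Z_p$-subextensions of a simply ramified $\Z_p^j$-extension with $j < l$, to which the induction hypothesis applies.

For (b) we use Theorem~\ref{thm:realisation}, so that the assertions on $l_0$ and $\lambda$ follow from Lemma~\ref{lemma:mu}. If $b = 0$, take $s = t = 1$ and $M = (1)$. If $Z_1$ is the whole space, take $t = 0$ and $s = m_1$, and let every $\sigma_i$ be trivial. We may therefore assume that $b \ge 1$ and that all the $Z_j$ are proper subspaces.

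Let $M$ be a matrix as in Lemma~\ref{lemma:matrix}, with $c = bl$, and let $I_j$ be the set of row indices of its $j$-th block. View $\Gamma = \Z_p^l$ as a lattice in $\Q_p^l$, and put
\[ W_j = \{ x \in \Q_p^l \mid \psi(x) = 0 \text{ for all } \psi \in Z_j \}, \qquad d_j = \dim W_j. \]
Then $1 \le d_j < l$, and $W_j \not\subseteq W_{j'}$ for $j \ne j'$.

For $i \in I_j$ we choose $\sigma_i \in W_j \cap \Z_p^l$ such that any $d_j$ of these vectors are linearly independent, and such that none of them lies in $W_{j'}$ for any $j' \ne j$. This can be done one vector at a time, since each choice only has to avoid finitely many proper subspaces of $W_j$. Let $\LL/L$ be the extension attached to $M$ and the $\sigma_i$ by Theorem~\ref{thm:realisation}.

If $\psi \notin Z_j$, then $\psi$ does not vanish on $W_j$, so $|I(\psi) \cap I_j| < d_j$. Hence $|I(\psi)| < bl$ whenever $\psi$ lies in none of the $Z_j$. The rows of $M_{I(\psi)}$ are then linearly independent, and Lemma~\ref{lemma:mu} gives $\mu(\psi) = 0$.

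If $\psi \in Z_j$, then $I_j \subseteq I(\psi)$, so $\mu(\psi) \ge |I_j| - t = m_j$. For $i \notin I_j$ we have $\sigma_i \notin W_j$, and the equation $\psi(\sigma_i) = 0$ defines a proper (possibly empty) linear subspace of $Z_j$. Outside these subspaces we have $I(\psi) = I_j$. Since $M_{I_j}$ has rank $t$, Lemma~\ref{lemma:mu} gives $\mu(\psi) = m_j$ there.
\end{proof}

For $l = 2$ we can describe all the functions $\mu$ which occur.

\begin{thm} \label{thm:l=2}
A function $f \colon \PP^1(\Q_p) \longrightarrow \Z_{\ge 0}$ is the function $\mu$ of some simply ramified $\Z_p^2$-extension of a number field if and only if it equals its minimum outside a finite set. In this case the extension can be chosen such that $l_0 = 0$ and $\lambda(\psi) = 0$ for all $\psi$.
\end{thm}
\begin{proof}
The condition is necessary by the theorem of Baba\u{\i}cev and Monsky and \eqref{eq:lower}. Conversely, suppose that it holds, and put $m = \min f$. The case $f = 0$ is contained in Theorem~\ref{thm:locus}. Otherwise, form a list $\sigma_1, \ldots, \sigma_s$ which contains the trivial element $m$ times and, for each of the finitely many points $\psi$ with $f(\psi) > m$, a generator of $\ker\psi$ exactly $f(\psi) - m$ times. Then $|I(\psi)| = f(\psi)$ for all $\psi$. Apply Theorem~\ref{thm:realisation} and Lemma~\ref{lemma:mu} with $t = 0$.
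\end{proof}

\section{Examples}

In this section $\LL/L$ is an extension given by Theorem~\ref{thm:graphs}.

\begin{example} \label{ex:lines}
We first determine the $p$-class groups in every $\Z_p$-subextension $L_\psi$. Put $a_i = v_p(\psi(\sigma_i)) \in \Z_{\ge 0} \cup \{\infty\}$, and number the loops such that $a_1 \le \cdots \le a_s$. Let $G$ be the Galois group of the $n$-th layer $L_{\psi,n}$ over $L$. All the projections $\Z_p[G] \longrightarrow \Z_p[G/\langle \sigma_i \rangle]$ factor through the last one. Hence
\[ A(L_{\psi,n}) \cong \bigoplus_{i < s} R[G/\langle \sigma_i \rangle], \qquad v_p(|A(L_{\psi,n})|) = e \sum_{i < s} p^{\min(n, a_i)} \]
for every $n \ge 0$. In particular,
\[ \mu(\psi) = e \cdot |\{ i < s \mid a_i = \infty \}|, \qquad \lambda(\psi) = 0, \qquad \nu(\psi) = e \sum_{i < s,\; a_i < \infty} p^{a_i}. \]
\end{example}

\begin{example}
Let $s = l$, and let $\sigma_1, \ldots, \sigma_l$ be a basis of $\Gamma$. For $G = \Gamma/\Gamma^{p^n}$, the graph $X_G$ is a discrete torus. Write $R[G]$ as the tensor product of the group rings of the $l$ cyclic factors of $G$. The kernel of $R[G] \longrightarrow \bigoplus_i R[G/\langle \sigma_i \rangle]$ is the tensor product of their augmentation ideals, and it is free of rank $(p^n - 1)^l$ over $R$. The class number $h_n$ of the $n$-th layer of $\LL/L$ therefore satisfies
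\[ v_p(h_n) = e \bigl( l\, p^{(l-1)n} - p^{ln} + (p^n - 1)^l \bigr) \]
for every $n \ge 0$. For $l = 3$ this is $e(3p^n - 1)$.
\end{example}

\begin{example}
Let $l = 2$, $e = 1$ and $s = 5$, with voltages
\[ (0,0), \quad (1,0), \quad (0,1), \quad (1,1), \quad (1,x), \qquad x \in \Z_p \setminus \{0,1\}. \]
By Example~\ref{ex:lines}, $\mu$ equals $1$ at four points of $\PP^1(\Q_p)$ and vanishes elsewhere. In a suitable order, these points have cross-ratio $x$. They are determined by $A(\LL)$, in view of \eqref{eq:control}. Since $L$ does not depend on $x$, the $\Z_p^2$-extensions of this one field give uncountably many Iwasawa modules, even up to isomorphism and automorphisms of $\Gamma$.
\end{example}

\section{Consequences for the $l_0$-invariant}

We conclude by comparing our towers with the voltage covers of \cite{kleine-mueller}. Let $\Gamma = \Z_p^2$ and $\Lambda = \Z_p[[\Gamma]]$, and fix $\sigma \in \Gamma \setminus \Gamma^p$.

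\begin{cor} \label{cor:l0}
For each $e \ge 1$ there is a $\Z_p^2$-extension $\LL$ of a number field with
\[ A(\LL) \cong \Lambda/(p^e, \sigma - 1). \]
One of its $\Z_p$-subextensions has $\mu = e$, and all the others have $\mu = 0$. The $\lambda$-invariant vanishes identically and $l_0 = 0$, while the $\nu$-invariant is unbounded. In particular, the analogue of \cite[Theorem~9.1]{kleine-mueller} for number fields is false.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:graphs} with $s = 2$ and $\sigma_1 = \sigma_2 = \sigma$. Then $N(X_G) \cong \Z_p[G/\langle \sigma \rangle]$, which gives the module and shows that $l_0 = 0$. By Example~\ref{ex:lines} we have $\lambda(\psi) = 0$ for all $\psi$, and $\mu(\psi) = e$ if $\psi(\sigma) = 0$. For all other $\psi$ we have $\mu(\psi) = 0$ and $\nu(\psi) = e\, p^{v_p(\psi(\sigma))}$.
\end{proof}

The Iwasawa module of a voltage cover has no non-zero pseudo-null submodule \cite[Lemma~6.2]{kleine-mueller}, and for this reason a jump of $\mu$ forces $\lambda$ to be large nearby. The module in Corollary~\ref{cor:l0} is itself pseudo-null, and the jump is absorbed entirely by $\nu$. These modules are the reductions modulo $p^e$ of $\Lambda/(\sigma - 1)$, whose $l_0$-invariant is $1$. However, the degree of our field $L$ tends to infinity with $e$, so the construction does not yield a number field with $l_0 > 0$.

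\end{document}
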